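# Continuous translation-invariant nonlinear expectations are g-expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquet, Hu, Mémin and Peng asked whether every sufficiently regular filtration-consistent nonlinear expectation on a Brownian filtration is given by a backward SDE. They proved this for translation-invariant expectations that satisfy a domination condition. We remove domination: a translation-invariant expectation in their sense is a $g$-expectation as soon as it is continuous along monotone sequences. The generator is unique, continuous and automatically of at most quadratic growth, and the continuity hypothesis is necessary for such a representation. More generally, every relevant, time-consistent monetary risk measure with the Fatou property, convex or not, is the minimal supersolution operator of a lower semicontinuous generator. The proofs build on the method of pasting and uniform approximation of Heyne, Kupper and Mainberger.

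## 1. The problem and the results

### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\mathcal F_t)$ and predictable $\sigma$-field $\mathcal P$. For processes, "a.e." and "null" refer to $dP\otimes dt$. Write $L^p=L^p(\mathcal F_T)$.

A *monetary expectation* is a family of maps $\mathcal E_t:L^\infty\to L^\infty(\mathcal F_t)$, $t\in[0,T]$, such that:

- **(A1)** $\xi\le\eta$ implies $\mathcal E_t(\xi)\le\mathcal E_t(\eta)$.
- **(A2)** $\mathcal E_t(0)=0$, and $\mathcal E_t(\xi+\eta)=\mathcal E_t(\xi)+\eta$ for $\mathcal F_t$-measurable $\eta$ (translation invariance).
- **(A3)** $\mathcal E_s\circ\mathcal E_t=\mathcal E_s$ for $s\le t$.

Equivalently, $\xi\mapsto\mathcal E_t(-\xi)$ is a normalized, time-consistent monetary risk measure. Our further hypotheses concern only $\mathcal E_0$.

- **(SM)** *Strict monotonicity:* $\xi\le\eta$ and $\mathcal E_0(\xi)=\mathcal E_0(\eta)$ imply $\xi=\eta$.
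- **(C)** *Continuity:* $\mathcal E_0(\xi_n)\to\mathcal E_0(\xi)$ whenever $\xi_n,\xi\in L^\infty$ and $\xi_n\uparrow\xi$ or $\xi_n\downarrow\xi$ a.s.
- **(R)** *Relevance:* (SM) holds for $\xi=0$.
- **(F)** *Fatou property:* (C) holds for increasing sequences.

Strict monotonicity is part of the definition of a filtration-consistent expectation in [CHMP].

Let $\mathbb I$ be the set of predictable $\mathbb R^d\times\mathbb R$-valued pairs $(Z,b)$ with $\int_0^T(|Z|^2+|b|)\,dt<\infty$ a.s., and put
$$I(Z,b)_t=\int_0^tZ\,dW-\int_0^tb\,ds .$$
A *generator* is a $\mathcal P\otimes\mathcal B(\mathbb R^d)$-measurable function $g(\omega,t,z)\in(-\infty,\infty]$ that is lower semicontinuous in $z$ and vanishes at $z=0$. We suppress $(\omega,t)$, and identify generators that agree for all $z$ outside a null set.

A càdlàg adapted process $Y$ is a *$g$-supersolution* with control $Z$ if $(Z,g(Z))\in\mathbb I$ and $Y-I(Z,g(Z))$ is nonincreasing. The control is determined by $Y$. We call $Y$ a *solution* if this difference is constant, that is, if
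$$Y_t=\xi+\int_t^Tg(Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad \xi=Y_T. \tag{1}$$

We use two growth conditions. Each asks for predictable processes $h^k$, $k\in\mathbb N$, with values in $[0,\infty]$ and nonincreasing in $k$, such that $\int_0^Th^k\,dt\to0$ a.s. and, a.e., for all $k$ and $z$,
$$\textbf{(Q}_-\textbf{)}\quad g(z)\ge-h^k-k|z|^2,\qquad\text{respectively}\qquad \textbf{(Q)}\quad |g(z)|\le h^k+k|z|^2 .$$

### 1.2 Previous results

The representation problem was posed by Coquet, Hu, Mémin and Peng [CHMP] and highlighted in Peng's ICM lecture [P10]. Theorem 7.1 of [CHMP] represents a translation-invariant expectation on $L^2$ by a Lipschitz generator, under the domination condition
$$\mathcal E_0(\xi+\eta)-\mathcal E_0(\xi)\le\mathcal E^\mu_0(\eta). \tag{2}$$
Here $\mathcal E^\mu$ is the $g$-expectation of $\mu|z|$. The later results are of three kinds.

1. **Other dominations.** Analogues of (2) are used for generators depending on $y$ [P05] and for other filtrations [Ro, Co]. Zheng and Li [ZL] replace $\mu|z|$ by a modulus of continuity.
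2. **Quadratic or locally Lipschitz generators.** Hu, Ma, Peng and Yao [HMPY] and Zheng [Z24] assume new domination or absolute continuity conditions. They also assume independent increments, so their generators are deterministic.
3. **Convex expectations.** Delbaen, Peng and Rosazza Gianin [DPR] represent the penalty function, given an equivalent measure of zero penalty. Its relation to minimal supersolutions is studied in [DKRT]. For deterministic convex generators, Delbaen, Hu and Bao [DHB] identify quadratic growth as the threshold for well-posedness. The most recent representation theorems, by Zheng [Z25] and by Ferrari, Laeven, Rosazza Gianin and Zullino [FLRZ], obtain random quadratic generators. They assume both convexity and a bound by a given quadratic $g$-expectation.

### 1.3 New results

We assume no domination, convexity, independence of increments or growth bound.

**Theorem A.** *For a monetary expectation satisfying (SM), the following are equivalent.*

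*(a) Condition (C) holds.*

*(b) There is a real-valued generator $g$, continuous in $z$ and satisfying (Q), such that for every $\xi\in L^\infty$ equation (1) has exactly one bounded solution $Y$, and $Y_t=\mathcal E_t(\xi)$ for all $t$.*

*In this case $g$ is the only real-valued continuous generator for which all the processes $\mathcal E_\cdot(\xi)$ are solutions.*

Condition (2) makes $\mathcal E_0$ Lipschitz on $L^2$, so it implies (C). Theorem A rests on the following more general result.

**Theorem B.** *Let $\mathcal E$ be a monetary expectation satisfying (R) and (F). There is a generator $g$ satisfying (Q$_-$) with the following properties.*

*(i) For every $\xi\in L^\infty$, the process $\mathcal E_\cdot(\xi)$ has a càdlàg version, and this is the smallest bounded $g$-supersolution with $Y_T\ge\xi$.*

*(ii) A bounded càdlàg adapted process $X$ satisfies $\mathcal E_s(X_t)\le X_s$ for all $s\le t$ if and only if it is a $g$-supersolution.*

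*Moreover, $g$ is the only generator satisfying (Q$_-$) and (i).*

Part (ii) is a nonlinear Doob–Meyer theorem without domination. On the original domain of [CHMP] we obtain:

**Corollary C.** *Let $\mathcal E$ be a translation-invariant filtration-consistent expectation on $L^2$. Thus (A1)–(A3) and (SM) hold on $L^2$, and $\mathcal E_t(1_B\xi)=1_B\mathcal E_t(\xi)$ for $B\in\mathcal F_t$. Suppose that (C) holds on $L^2$, and let $g$ be the generator of Theorem A. Then for every $\xi\in L^2$, a version of $\mathcal E_\cdot(\xi)$ solves (1). Every solution of (1) with $\sup_t|Y_t|\in L^2$ equals it.*

Section 9 shows that none of continuity, strict monotonicity and translation invariance can simply be dropped. We do not treat $y$-dependent generators or other filtrations. The theorem of [ZL], which does not require strict monotonicity, is not contained in ours.

### 1.4 Method

Heyne, Kupper and Mainberger [HKM] construct minimal supersolutions for a given nonconvex generator. In place of convex combinations, they use pasting at stopping times and a maximality argument to obtain *uniform* approximations. Uniform convergence forces strong convergence of the controls, by Barlow and Protter [BP]. Lower semicontinuity of the generator then suffices to pass to the limit.

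We use this idea in the opposite direction, from the operator to the generator. Pasting and a maximality argument give an estimate that replaces domination (Section 3). This yields the semimartingale property (Section 4) and a lower semicontinuous generator (Section 5). Uniform approximation by pasted $\mathcal E$-martingales, with strong convergence of their controls, then gives uniqueness, finiteness and continuity of the generator (Sections 6 and 7).

Besides standard stochastic calculus [JS, Pr], we use three facts.

- **Brownian filtration.** Every local martingale is a constant plus a stochastic integral against $W$. Extend the filtration constantly after $T$. Every stopping time $\tau>0$, possibly infinite, is announced by stopping times $\tau_n\uparrow\tau$ with $\tau_n<\tau$, and $\mathcal F_\tau=\bigvee_n\mathcal F_{\tau_n}$. Consequently every càdlàg adapted process is locally bounded. Localizing sequences on $[0,T]$ are taken to equal $T$ eventually, a.s.
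- **Bichteler–Dellacherie theorem** [Pr]. A càdlàg adapted process $X$ is a semimartingale if the finite sums $\sum_j\kappa_j(X_{\sigma_{j+1}}-X_{\sigma_j})$ form a set bounded in probability. Here the $\sigma_j$ are increasing stopping times, and $\kappa_j$ is $\mathcal F_{\sigma_j}$-measurable with $|\kappa_j|\le1$.
- **Measurable selection** [CV]. The projection to $\Omega\times[0,T]$ of a set in $\mathcal P\otimes\mathcal B(\mathbb R^d)$ agrees, up to a null set, with a predictable set on which there is a predictable selection.

## 2. Supermartingales and pasting

In Sections 2–6, $\mathcal E$ is a monetary expectation satisfying (R) and (F). Put $\mathcal A_t=\{\xi\in L^\infty:\mathcal E_t(\xi)\le0\}$.

**Lemma 1.**

*(a) If $\xi,\xi'\in\mathcal A_t$ and $B\in\mathcal F_t$, then $1_B\xi+1_{B^c}\xi'\in\mathcal A_t$.*

*(b) If $s\le t$, $\eta\in\mathcal A_s\cap L^\infty(\mathcal F_t)$ and $\xi\in\mathcal A_t$, then $\eta+\xi\in\mathcal A_s$.*

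*(c) Each $\mathcal A_t$ is closed under uniformly bounded convergence in probability.*

*Proof.* Since $|\xi-1_B\xi|\le\|\xi\|_\infty1_{B^c}$, (A1) and (A2) give $1_B\mathcal E_t(\xi)=1_B\mathcal E_t(1_B\xi)$. This implies (a), and also $\mathcal E_t(1_B\xi)=1_B\mathcal E_t(\xi)$.

For (b), we have $\mathcal E_s(\eta+\xi)=\mathcal E_s(\eta+\mathcal E_t(\xi))\le\mathcal E_s(\eta)\le0$.

For (c) with $t=0$, pass to an a.s. convergent subsequence and apply (F) to $\inf_{m\ge n}\xi_m$. The general case follows from
$$\xi\in\mathcal A_t\iff1_B\xi\in\mathcal A_0\ \text{ for all }B\in\mathcal F_t .$$
To check this equivalence, note that $\mathcal E_0(1_B\xi)=\mathcal E_0(1_B\mathcal E_t(\xi))$. For "$\Leftarrow$", take $B=\{\mathcal E_t(\xi)>0\}$ and use (R). ∎

**Lemma 2.** *For $\xi\in L^\infty$, the process $Y_t=\mathcal E_t(\xi)$ has a càdlàg version, denoted by $\mathcal E(\xi)$.*

*Proof.* Let $\mathbb T=(\mathbb Q\cap[0,T])\cup\{T\}$ and fix $\alpha<\beta$. For a finite set $F\subset\mathbb T$ containing $0$ and $T$, let $U_F$ count the upcrossings of $[\alpha,\beta]$ by $Y$ along $F$.

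Trading at the times of $F$, buy $Y$ at the first time it is at most $\alpha$ after $n-1$ completed upcrossings. Sell at the next time it is at least $\beta$, or at $T$. Since $Y_t-Y_s\in\mathcal A_s$ for $s\le t$, the gain belongs to $\mathcal A_0$ by Lemma 1(a,b). By monotonicity,
$$(\beta-\alpha)1_{\{U_F\ge n\}}-2\|\xi\|_\infty1_{\{U_F=n-1\}}\in\mathcal A_0 .$$
Let $F\uparrow\mathbb T$, so that $U_F\uparrow U$, and then let $n\to\infty$. Lemma 1(c) gives $(\beta-\alpha)1_{\{U=\infty\}}\in\mathcal A_0$. By (R), $U<\infty$ a.s.

Thus $Y$ has one-sided limits along $\mathbb T$. The right limits $Y_{t+}$, with $Y_{T+}=\xi$, form a càdlàg adapted process. For $q>t$, both $Y_q-Y_t$ and $\xi-Y_q$ lie in $\mathcal A_t$. Hence so do $Y_{t+}-Y_t$ and $\xi-Y_{t+}$. By (A2), these two statements say that $Y_{t+}\le Y_t$ and $Y_t\le Y_{t+}$. ∎

Let $\mathcal S_b$ be the class of bounded càdlàg adapted processes $X$ with $X_t-X_s\in\mathcal A_s$ for all $s\le t$. It contains every $\mathcal E(\xi)$. Let $\mathcal S$ be the class of processes that are locally in $\mathcal S_b$. We write $X^\sigma$ for $X$ stopped at $\sigma$.

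**Lemma 3.**

*(a) If $X,X'\in\mathcal S$ and $\sigma\le T$ is a stopping time, then $X^\sigma+X'-(X')^\sigma\in\mathcal S$. Bounded elements of $\mathcal S$ belong to $\mathcal S_b$.*

*(b) The class $\mathcal S$ is stable under adding a nonincreasing càdlàg adapted process.*

*(c) The class $\mathcal S$ is closed under uniform convergence in probability.*

*(d) Every nondecreasing element of $\mathcal S$ is constant.*

*(e) Elements of $\mathcal S$ have no upward jumps.*

Part (a) can be iterated. Given stopping times $\sigma_0\le\dots\le\sigma_n$ and events $B_i\in\mathcal F_{\sigma_i}$, follow the increments of $X$ on $(\sigma_i,\sigma_{i+1}]$ when $B_i$ occurs, and those of $X'$ at all other times. The result is in $\mathcal S$: for each $i$, paste to $X$ at $\sigma_i1_{B_i}+T1_{B_i^c}$ and back to $X'$ at $\sigma_{i+1}$.

*Proof.* (a) First let $X,X'\in\mathcal S_b$, and let $\sigma$ take finitely many values. If $(s,t)$ contains none of these values, the increment of the pasted process is
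$$1_{\{\sigma>s\}}(X_t-X_s)+1_{\{\sigma\le s\}}(X'_t-X'_s)\in\mathcal A_s .$$
Lemma 1(b) extends membership in $\mathcal A_s$ to all increments. For general $\sigma$, approximate from above and use Lemma 1(c). So $\mathcal S_b$ is stable under pasting, and in particular under stopping. Localization gives the first claim. The second follows from Lemma 1(c).

(b) Localize and use (A1).

(c) Pass to a subsequence $X^n$ that converges uniformly a.s. Then $\sup_n|X^n|$ is càdlàg and adapted, hence locally bounded. Localize and apply (a) and Lemma 1(c).

(d) Localize and apply (R) to $X_T-X_0$.

(e) We may assume $X\in\mathcal S_b$. Let $0<\tau\le T$ be a stopping time announced by $(\tau_n)$. For $B\in\mathcal F_{\tau_m}$ and $n\ge m$, pasting with the zero process gives $1_B(X_\tau-X_{\tau_n})\in\mathcal A_0$. Hence $1_B(X_\tau-X_{\tau-})\in\mathcal A_0$. By Lemma 1(c) and the monotone class theorem, this holds for all $B\in\mathcal F_\tau$. Take $B=\{X_\tau>X_{\tau-}\}$ and use (R). Countably many stopping times exhaust the jumps of $X$. ∎

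## 3. The estimate that replaces domination

Write $\bar X_t=\sup_{s\le t}X_s$. The *drawdown* of $X$ is $\operatorname{dd}(X)=\sup_t(\bar X_t-X_t)$.

**Proposition 4.** *For every $\delta\in(0,1)$ there is $\varepsilon\in(0,\delta]$ such that every $X\in\mathcal S$ with $X_0=0$ satisfies*
$$P\big(\bar X_T\ge\delta,\ \operatorname{dd}(X)\le\varepsilon\big)\le\delta .$$

The difficulty is uniformity in $X$. The events on which different processes gain need not converge, and we cannot take convex combinations. We show that two such events can nearly be united by pasting. A maximizing sequence of events must then converge.

*Proof.* Let $\mathcal K_\varepsilon$ be the set of $X\in\mathcal S$ with $X_0=0$, $X\le1$ and $\operatorname{dd}(X)\le\varepsilon$ a.s. For $c\in(0,1)$ put
$$p_\varepsilon(c)=\sup_{X\in\mathcal K_\varepsilon}P(\bar X_T\ge c),\qquad p(c)=\lim_{\varepsilon\downarrow0}p_\varepsilon(c).$$
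The function $p$ is nonincreasing.

**Step 1: merging two processes.** Let $X,X'\in\mathcal K_\varepsilon$, $0<\eta<c/3$ and $L\in\mathbb N$, with $(2L+1)\varepsilon\le\eta$. We claim that
$$P(\bar X_T\vee\bar X'_T\ge c)\le p_{(2L+1)\varepsilon}(c-3\eta)+\frac1{\eta L}. \tag{3}$$
We follow whichever process leads, with a threshold chosen by averaging so that switches are few. This resembles the "lazy leader" device of Kalai and Vempala [KV].

By Lemma 3(e), $D=\bar X-\bar X'$ is continuous. Put $w=\eta/L$. For $j\in\{1,\dots,L\}$, define successive *$j$-spells* as follows. A spell starts when $D$ reaches $jw$, and ends when $D$ next reaches $(j-1)w$. The last spell may be unfinished at $T$. Let $N_j$ be the number of $j$-spells.

Each $j$-spell is immediately preceded by an open time interval on which $D\in((j-1)w,jw)$ and across which $D$ rises by $w$. These intervals are disjoint, over all spells and all $j$. Across each of them $\bar X$ rises by at least $w$. Since $\bar X_T\le1$, we get $\sum_jN_j\le L/\eta$. Fix $j$ with $E[N_j]\le1/\eta$. Then $P(N_j>L)\le1/(\eta L)$.

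Let $H$ be the indicator of the first $L$ of the $j$-spells, taken as left-open intervals. Let $G$ start at $0$ and follow $X$ when $H=1$ and $X'$ when $H=0$. Then $G\in\mathcal S$. It consists of at most $2L+1$ pieces, so $\operatorname{dd}(G)\le(2L+1)\varepsilon$. Since $0\le\bar X-X\le\varepsilon$, and likewise for $X'$,
$$G_T\ge\bar X'_T+\int_0^TH\,dD-(2L+1)\varepsilon .$$

Work on $\{N_j\le L\}$. Each finished spell contributes $-w$ to the integral. An unfinished spell contributes $D_T-jw\ge(D_T-jw)^+-w$. If no spell is unfinished, then $D_T\le jw$. In all cases
$$\int_0^TH\,dD\ge(D_T-jw)^+-Lw\ge D_T^+-2\eta .$$
Therefore $G_T\ge\bar X_T\vee\bar X'_T-3\eta$ on $\{N_j\le L\}$. By Lemma 3(e), stopping $G$ when it first reaches $1$ gives an element of $\mathcal K_{(2L+1)\varepsilon}$. This proves (3).

**Step 2: $p\equiv0$.** Suppose not. By monotonicity there is a continuity point $c$ of $p$ with $p(c)>0$. Choose $\varepsilon_n\downarrow0$ and $X^n\in\mathcal K_{\varepsilon_n}$ such that the events $B_n=\{\bar X^n_T\ge c\}$ satisfy $P(B_n)\to p(c)$. By (3),
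$$\limsup_{n,m\to\infty}P(B_n\cup B_m)\le p(c-3\eta)+\frac1{\eta L}.$$
Letting $L\to\infty$ and then $\eta\to0$ bounds the left side by $p(c)$. It follows that
$$P(B_n\triangle B_m)=2P(B_n\cup B_m)-P(B_n)-P(B_m)\to0 .$$
Thus $1_{B_n}\to1_B$ in probability, for an event $B$ with $P(B)=p(c)>0$. But $c1_{B_n}-\varepsilon_n\le X^n_T$, and $X^n_T\in\mathcal A_0$. Lemma 1(c) gives $c1_B\in\mathcal A_0$, contradicting (R).

**Step 3: conclusion.** Choose $\varepsilon\le\delta$ with $p_\varepsilon(\delta)\le\delta$. Given $X$, let $\rho=\inf\{t\le T:\bar X_t-X_t>\varepsilon\}$, with $\inf\emptyset=\infty$. Then $\rho>0$; let $(\rho_n)$ announce it. Stopping $X$ at the earlier of $\rho_n\wedge T$ and its first passage at $1$ gives an element of $\mathcal K_\varepsilon$. Hence $P(\bar X_{\rho_n\wedge T}\ge\delta)\le\delta$. On $\{\operatorname{dd}(X)\le\varepsilon\}$ we have $\rho=\infty$, so $\rho_n\ge T$ eventually. The claim follows. ∎

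## 4. The semimartingale property

For a càdlàg adapted process $X$ and $r>0$, define its *$r$-partition* by $\tau_0=0$ and
$$\tau_{i+1}=\inf\{t\ge\tau_i:|X_t-X_{\tau_i}|\ge r\}\wedge(\tau_i+r)\wedge T,\qquad\Delta_i=X_{\tau_{i+1}}-X_{\tau_i}.$$
Almost surely $\tau_i=T$ for all large $i$.

The next result is a nonconvex relative of the principle that absence of free lunch implies the semimartingale property [DS, BSV].

**Proposition 5.** *Every $X\in\mathcal S$ is a semimartingale.*

*Proof.* We may assume $|X|\le C_0$. Fix $\delta\in(0,1)$ and take $\varepsilon$ from Proposition 4. Fix $k\ge48/(\delta\varepsilon^2)$ and put $\lambda=3(k+1)$. For $0<r\le\min(\varepsilon/4,1/\lambda)$, take the $r$-partition of $X$. By Lemma 3(e), $\Delta_i\le r$. Define
$$a_i=E[\Delta_i\mid\mathcal F_{\tau_i}],\qquad v_i=E[\Delta_i^2\mid\mathcal F_{\tau_i}],\qquad H_i=1_{\{a_i>kv_i\}},$$
and let $N=\inf\{n:\sum_{i<n}H_ia_i\ge2\}$. Then $\{i<N\}\in\mathcal F_{\tau_i}$, and
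$$\sum_{i<N}H_ia_i\le3,\qquad a_i^+\le H_ia_i+kv_i. \tag{4}$$

**Step 1: $P(N<\infty)\le2\delta$.** By Lemma 3(a,c), the process $G=\sum_{i<N}H_i(X^{\tau_{i+1}}-X^{\tau_i})$ belongs to $\mathcal S$. The martingale $m_n=\sum_{i<n\wedge N}H_i(\Delta_i-a_i)$ satisfies $E[m_n^2]\le E\sum_{i<N}H_iv_i\le3/k$. By Doob's inequality,
$$P\big(\sup\nolimits_n|m_n|>\varepsilon/4\big)\le\delta .$$
Outside this event, $G$ stays within $\varepsilon/4+r\le\varepsilon/2$ of the nondecreasing process $\sum_{i<N}H_ia_i1_{\{\tau_{i+1}\le t\}}$. So $\operatorname{dd}(G)\le\varepsilon$ there, and $G_T\ge\delta$ if in addition $N<\infty$. Proposition 4 gives the claim.

**Step 2: bounds independent of $r$.** For $x\le1$ we have $e^{-x}\ge1-x+x^2/3$. Apply this to $x=\lambda\Delta_i$ and use (4):
$$E[e^{-\lambda X_{\tau_{i+1}}}\mid\mathcal F_{\tau_i}]-e^{-\lambda X_{\tau_i}}\ge\lambda e^{-\lambda X_{\tau_i}}(v_i-H_ia_i).$$
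Sum over $i<n\wedge N$, take expectations and let $n\to\infty$. This gives
$$E\sum_{i<N}v_i\le C_1:=4e^{2\lambda C_0}.$$
We also have $E\sum_{i<n\wedge N}a_i\ge-2C_0$ and $|a_i|=2a_i^+-a_i$. So (4) gives
$$E\sum_{i<N}|a_i|\le C_2:=6+2kC_1+2C_0 .$$

**Step 3: elementary integrals.** Let $J=\sum_j\kappa_j(X_{\sigma_{j+1}}-X_{\sigma_j})$ be as in the Bichteler–Dellacherie theorem. The variable $K_i=\sum_j\kappa_j1_{\{\sigma_j\le\tau_i<\sigma_{j+1}\}}$ is $\mathcal F_{\tau_i}$-measurable and bounded by $1$. Splitting $\Delta_i$ into $a_i$ and a martingale difference, Steps 1 and 2 give
$$P\Big(\Big|\sum_iK_i\Delta_i\Big|>L\Big)\le2\delta+\frac{C_2+\sqrt{C_1}}L\qquad(L>0).$$
The sum on the left is $J$ with each $\sigma_j$ replaced by the first $\tau_i\ge\sigma_j$. By right-continuity it tends to $J$ as $r\to0$. Thus $P(|J|>L)$ obeys the same bound, which does not depend on $J$. Since $\delta$ is arbitrary, these sums are bounded in probability. ∎

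## 5. Construction of the generator

For $X,X'\in\mathcal S$ and any predictable set $H$,
$$\int1_H\,dX+\int1_{H^c}\,dX'\in\mathcal S. \tag{5}$$
Indeed, pasting gives (5) for finite unions of rectangles $B\times(s,t]$ with $B\in\mathcal F_s$. The sets $H$ satisfying (5) form a monotone class, by dominated convergence for stochastic integrals and Lemma 3(c).

Put $\Gamma=\{(Z,b)\in\mathbb I:I(Z,b)\in\mathcal S\}$. It contains $(0,0)$. By (5) and Lemma 3, it has the following properties.

- **(G1)** It is stable under mixing finitely many elements along a predictable partition.
- **(G2)** It is stable under increasing $b$ within $\mathbb I$.
- **(G3)** It is closed in $\mathbb I$ under the convergence $\int_0^T(|Z^n-Z|^2+|b^n-b|)\,dt\to0$ in probability.

**Lemma 6.** *For every $X\in\mathcal S$ there is $(Z,b)\in\Gamma$ such that $X-I(Z,b)$ is nonincreasing.*

*Proof.* Since $X$ is a locally bounded semimartingale, $X=X_0+\int Z\,dW-A$ with $A$ predictable and of finite variation. Let $dU=dt+|dA|$. Write $dA=\alpha\,dU$ and $dt=\gamma\,dU$ with predictable densities [JS, I.3.13], where $\gamma\ge0$.

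By (5), the process $\int1_{\{\gamma=0,\,\alpha<0\}}\,dX$ belongs to $\mathcal S$. It is nondecreasing, so it vanishes by Lemma 3(d). Hence $\int1_{\{\gamma=0\}}\,dX$ is nonincreasing. Finally, $\int1_{\{\gamma>0\}}\,dX=I(Z,b)$ with $b=(\alpha/\gamma)1_{\{\gamma>0\}}$, and this process belongs to $\mathcal S$ by (5). ∎

We now describe $\Gamma$ pointwise, as in the theory of decomposable sets [HU]. The predictable $\sigma$-field is countably generated modulo null sets. So $\Gamma$ contains a sequence $(\zeta^j,\beta^j)_{j\ge1}$ that is dense for convergence in measure, and we take $(\zeta^1,\beta^1)=(0,0)$. Define
$$g(z)=\sup_n\,\inf\{\beta^j:\ |\zeta^j-z|<1/n\},\qquad\inf\emptyset=+\infty. \tag{6}$$
This function is $\mathcal P\otimes\mathcal B(\mathbb R^d)$-measurable and lower semicontinuous in $z$. For the moment it may take the value $-\infty$.

**Lemma 7.** *A pair $(Z,b)\in\mathbb I$ belongs to $\Gamma$ if and only if $b\ge g(Z)$ a.e.*

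*Proof.* Every element of $\Gamma$ is an a.e. limit of terms of the dense sequence. This gives necessity.

Conversely, suppose $b\ge g(Z)$. Let $j_n(\omega,t)$ be the first index $j$ with $|\zeta^j-Z|<1/n$ and $\beta^j<b+1/n$. It is predictable and a.e. finite. By (G1) and (G2),
$$(\zeta^{j_n},\,b+1/n)\,1_{\{j_n\le m\}}\in\Gamma .$$
Let $m\to\infty$ and then $n\to\infty$, using (G3). ∎

**Lemma 8.** *After modification on a null set, $g$ is a generator satisfying (Q$_-$).*

*Proof.* Let $h^{k,m}=\max_{j\le m}(-\beta^j-k|\zeta^j|^2)\ge0$ and $h^k=\sup_mh^{k,m}$. By (6), $g(z)\ge-h^k-k|z|^2$.

Fix $\delta\in(0,1)$ and take $\varepsilon$ from Proposition 4. By (G1) there is $(Z,b)\in\Gamma$ with $-b=h^{k,m}+k|Z|^2$. Let $G$ be $I(Z,b)$, stopped when the nondecreasing process $\int_0^\cdot(-b)\,dt$ reaches $2\delta$. Its martingale part $M$ satisfies $\langle M\rangle_T\le2/k$, so
$$P(\sup|M|>\varepsilon/2)\le8/(k\varepsilon^2).$$
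Outside this event $\operatorname{dd}(G)\le\varepsilon$, and $G_T\ge\delta$ if in addition $\int_0^Th^{k,m}dt>2\delta$. Apply Proposition 4 and let $m\to\infty$:
$$P\Big(\int_0^Th^k\,dt>2\delta\Big)\le\delta+\frac8{k\varepsilon^2}.$$
Therefore $\int_0^Th^kdt\to0$ in probability, and a.s. by monotonicity. In particular, outside a null set, $g(z)>-\infty$ for all $z$.

Clearly $g(0)\le0$. By Lemma 7, the nondecreasing process $I(0,g(0)\vee(-1))$ belongs to $\mathcal S$. Lemma 3(d) gives $g(0)=0$ a.e. Set $g=0$ on the exceptional null sets. ∎

**Proof of Theorem B, existence.** We show that
$$\mathcal S=\{g\text{-supersolutions}\}. \tag{7}$$
The inclusion "$\supset$" follows from Lemmas 7 and 3(b). For $X\in\mathcal S$, take $(Z,b)$ from Lemma 6. Then $-h^k-k|Z|^2\le g(Z)\le b$ for every $k$. Hence $g(Z)$ is pathwise integrable and $X$ is a supersolution. This proves (7), and with it (ii).

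In particular, $\mathcal E(\xi)$ is a supersolution. Any bounded supersolution $X$ with $X_T\ge\xi$ satisfies $X_t\ge\mathcal E_t(X_T)\ge\mathcal E_t(\xi)$. This proves (i). ∎

## 6. Uniform approximation and convergence of the controls

Let $(Z,b)\in\mathbb I$ and $X=I(Z,b)$, and take the $r$-partition of $X$. Since $X$ is continuous, $|\Delta_i|\le r$. Write the canonical decomposition of $Y^i=\mathcal E(\Delta_i)$ as
$$Y^i=Y^i_0+\int V^i\,dW-A^i .$$
Then $|Y^i|\le r$. For each $t$,
$$1_{\{\tau_{i+1}\le t\}}Y^i_t=\mathcal E_t(1_{\{\tau_{i+1}\le t\}}\Delta_i)=1_{\{\tau_{i+1}\le t\}}\Delta_i ,$$
so $Y^i_{\tau_{i+1}}=\Delta_i$ by right-continuity. Paste these processes:
$$X^{(r)}=\sum_i(X_{\tau_i}+Y^i)1_{[\tau_i,\tau_{i+1})}+X_T1_{\{T\}},\qquad Z^{(r)}=\sum_iV^i1_{(\tau_i,\tau_{i+1}]} .$$
By construction, $|X^{(r)}-X|\le2r$.

**Lemma 9.** *Assume one of the following.*

*(α) $X\in\mathcal S$.*

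*(β) There are processes $h^k$ as in Section 1.1 such that every $\mathcal E(\xi)$ has the form $\mathcal E_0(\xi)+I(V,c)$, with $|c|\le h^k+k|V|^2$ for all $k$.*

*Then $\int_0^T|Z^{(r)}-Z|^2dt\to0$ in probability as $r\to0$. In case (α) we also have $X^{(r)}\le X$.*

*Proof.* Put $D^i=X^{\tau_{i+1}}-X^{\tau_i}-Y^i$. Then $|D^i|\le2r$ and $D^i_{\tau_{i+1}}=0$. On $(\tau_i,\tau_{i+1}]$,
$$dD^i=(Z-V^i)\,dW-b\,dt+dA^i .$$
In both cases, for every $k$,
$$-D^i_-\,dA^i\le2r\,(h^k+k|V^i|^2)\,dt. \tag{8}$$
In case (β) this is immediate. In case (α), $X^{\tau_{i+1}}-X^{\tau_i}$ is an element of $\mathcal S_b$ with terminal value $\Delta_i$. Hence $D^i\ge0$, which gives $X^{(r)}\le X$. Then (8) follows from $dA^i\ge g(V^i)\,dt$ and (Q$_-$).

For $t\in(\tau_i,\tau_{i+1}]$, Itô's formula gives
$$\int_{\tau_i}^t|Z-V^i|^2ds\le(D^i_t)^2-2\int_{(\tau_i,t]}D^i_-\,dD^i .$$
Sum over the intervals up to time $t$. The first term on the right vanishes for every completed interval. With (8) we obtain
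$$\int_0^t|Z-Z^{(r)}|^2ds\le4r^2+4r\int_0^t\big(|b|+h^k+k|Z^{(r)}|^2\big)ds+M_t ,$$
where $M$ is a continuous local martingale with $M_0=0$.

Let $\rho_k=\inf\{t:\int_0^t(|b|+h^k+|Z|^2)\,ds>k\}\wedge T$. Take $r\le1/(16k)$ and use $|Z^{(r)}|^2\le2|Z-Z^{(r)}|^2+2|Z|^2$. Absorbing the difference term on the left and localizing $M$, we find
$$\tfrac12\,E\int_0^{\rho_k}|Z-Z^{(r)}|^2ds\le4r^2+8rk^2 .$$
Almost surely $\rho_k=T$ for all large $k$, and the lemma follows. ∎

**Proof of Theorem B, uniqueness.** Let $g'$ be a generator satisfying (Q$_-$) and (i).

*First, $g'\ge g$.* Since $g'(0)=0$, stopping preserves $g'$-supersolutions. If $Y$ is a bounded one, minimality applied to $Y$ stopped at $t$ gives $Y_s\ge\mathcal E_s(Y_t)$ for $s\le t$. So every $g'$-supersolution lies in $\mathcal S$.

Suppose that $\{g'<g\}$ has a non-null projection. Measurable selection gives a predictable $Z$, with $Z$ and $g'(Z)$ bounded, such that $g'(Z)<g(Z)$ on a non-null set and $Z=0$ elsewhere. Then $(Z,g'(Z))\in\Gamma$, contradicting Lemma 7.

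*Second, $g'\le g$.* Let $(Z,b)\in\Gamma$ and $X=I(Z,b)$. Each $Y^i$ above is a $g'$-supersolution. Pasting adds only downward jumps, because
$$X^{(r)}_{\tau_{i+1}}\le X_{\tau_{i+1}}=X_{\tau_i}+Y^i_{\tau_{i+1}} .$$
Therefore, for $s\le t$,
$$\int_s^tg'(Z^{(r)})\,du\le X^{(r)}_s-X^{(r)}_t+\int_s^tZ^{(r)}\,dW .$$
By Lemma 9, there is a sequence $r\to0$ along which, almost surely, $Z^{(r)}\to Z$ in $L^2[0,T]$ and $dt$-a.e., and the stochastic integrals converge uniformly. For each path choose $k$ such that the process $h^k$ associated with $g'$ is integrable. Apply Fatou's lemma to $g'(Z^{(r)})+h^k+k|Z^{(r)}|^2\ge0$. By lower semicontinuity, $\int_s^tg'(Z)\,du\le\int_s^tb\,du$ for all $s\le t$.

Hence $g'(Z)\le b$ a.e. In particular, $g'(\zeta^j)\le\beta^j$ a.e. for all $j$. Lower semicontinuity and (6) give $g'\le g$. ∎

## 7. Proof of Theorem A

### (a) implies (b)

Both $\mathcal E$ and its conjugate $\hat{\mathcal E}_t(\xi)=-\mathcal E_t(-\xi)$ are monetary expectations satisfying (R) and (F). Let $g,\hat g$ be their generators from Theorem B, and $\mathcal S,\hat{\mathcal S}$ their supermartingale classes. Put $\bar g(z)=-\hat g(-z)$, which is upper semicontinuous. After adding the two sequences $h^k$, we have
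$$g(z)\ge-h^k-k|z|^2,\qquad\bar g(z)\le h^k+k|z|^2. \tag{9}$$

Let $Y\in\mathcal S\cap(-\hat{\mathcal S})$ have canonical decomposition $Y_0+\int V\,dW-A$. Applying (7) to both expectations gives $g(V)\,dt\le dA\le\bar g(V)\,dt$. Thus
$$Y=Y_0+I(V,c),\qquad g(V)\le c\le\bar g(V). \tag{10}$$
This applies to every $Y=\mathcal E(\xi)$. By (9), hypothesis (β) of Lemma 9 holds.

**Step 1: $g\le\bar g$.** Apply Lemma 9 to $X=z\cdot W$, with $z\in\mathbb Q^d$. Along a sequence $r\to0$ we have $Z^{(r)}\to z$ a.e. By (10), $g(Z^{(r)})\le\bar g(Z^{(r)})$ a.e. Semicontinuity gives
$$g(z)\le\liminf g(Z^{(r)})\le\limsup\bar g(Z^{(r)})\le\bar g(z)\quad\text{a.e.}$$
The set $\{z:g(z)\le\bar g(z)\}$ is closed, so outside a null set it is all of $\mathbb R^d$. By (9), both $|g|$ and $|\bar g|$ are then bounded by $h^k+k|z|^2$.

**Step 2: $g=\bar g$.** Otherwise, measurable selection gives a bounded predictable $Z$ with $g(Z)<\bar g(Z)$ on a non-null set. Both processes are pathwise integrable by Step 1. By (7),
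$$X=I(Z,g(Z))\in\mathcal S,\qquad X'=I(Z,\bar g(Z))\in-\hat{\mathcal S},$$
and $X\ge X'$. Choose a stopping time $\tau$ such that both stopped processes are bounded and $P(X_\tau>X'_\tau)>0$. Then $\mathcal E_0(X_\tau)\le0\le\mathcal E_0(X'_\tau)$, contradicting (SM).

**Step 3: conclusion.** After modification on a null set, $g=\bar g$ is real-valued and continuous, and satisfies (Q). By (7) and (10),
$$\mathcal S\cap(-\hat{\mathcal S})=\{\text{solutions for }g\}. \tag{11}$$
So $\mathcal E(\xi)$ solves (1). Conversely, any bounded solution of (1) satisfies both $Y_t\ge\mathcal E_t(\xi)$ and $Y_t\le\mathcal E_t(\xi)$. This proves (b).

### Uniqueness of the generator

Suppose that every $\mathcal E(\xi)$ is also a solution for a real-valued continuous generator $g'$. Then $g'(Z^{(r)})=g(Z^{(r)})$ a.e. for the controls used in Step 1. In the limit, $g'(z)=g(z)$ a.e. for each rational $z$. By continuity, $g'=g$.

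### (b) implies (a)

This is Kobylanski's monotone stability argument [Ko], localized. Let $\xi_n\to\xi$ monotonically, with $\xi_n,\xi\in L^\infty$. The solutions $Y^n=\mathcal E(\xi_n)$, with controls $Z^n$, are uniformly bounded and converge monotonically to a process $Y$.

Fix $k$ and let $\rho=\inf\{t:\int_0^th^kds>1\}\wedge T$. Itô's formula for $e^{4kY^n}$ and (Q) show that $\sup_nE\int_0^\rho|Z^n|^2dt<\infty$. Pass to a subsequence such that $Z^n1_{[0,\rho]}$ converges weakly in $L^2(dP\otimes dt)$ to some $Z$.

Let $\phi$ solve $\phi''=1+16k\phi'$ with $\phi(0)=\phi'(0)=0$. For $m\ge n$ put $U=|Y^m-Y^n|$, and note that $Y^m-Y^n$ has a fixed sign. We have
$$|Z^m|^2+|Z^n|^2\le3|Z^m-Z^n|^2+5|Z^n-Z|^2+5|Z|^2 .$$
Itô's formula for $\phi(U)$ therefore gives
$$E\int_0^\rho\big(\tfrac12+5k\phi'(U)\big)|Z^m-Z^n|^2dt\le E\phi(U_\rho)+E\int_0^\rho\phi'(U)\big(2h^k+5k|Z^n-Z|^2+5k|Z|^2\big)dt .$$
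Let $m\to\infty$. The weights converge boundedly, so weak lower semicontinuity applies on the left. The terms $5k\phi'\,|Z^n-Z|^2$ then cancel, leaving
$$\tfrac12E\int_0^\rho|Z-Z^n|^2dt\le E\phi(|Y_\rho-Y^n_\rho|)+E\int_0^\rho\phi'(|Y-Y^n|)\,(2h^k+5k|Z|^2)\,dt .$$
The right side tends to $0$ by dominated convergence. By continuity and (Q), $g(Z^n)\to g(Z)$ in $L^1(dP\otimes dt)$ on $[0,\rho]$. So $Y=Y_0+I(Z,g(Z))$ on $[0,\rho]$.

The controls obtained for different $k$ are consistent, and a.s. $\rho=T$ for all large $k$. Hence $Y$ is a bounded solution with $Y_T=\xi$. By (b), $\mathcal E_0(\xi)=Y_0=\lim_n\mathcal E_0(\xi_n)$. ∎

## 8. Proof of Corollary C

For a stopping time $\sigma$ with finitely many values, put $\mathcal E_\sigma=\sum_t1_{\{\sigma=t\}}\mathcal E_t$. This operator commutes with adding bounded $\mathcal F_\sigma$-measurable variables. Backward induction over the values of $\sigma$ gives $\mathcal E_0\circ\mathcal E_\sigma=\mathcal E_0$.

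Let $\eta\le\eta'$ be in $L^2$, let $c>0$, and let $\mathbb T\subset[0,T]$ be countable. Put $B=\{\sup_{t\in\mathbb T}(\mathcal E_t(\eta')-\mathcal E_t(\eta))>c\}$. Then
$$\mathcal E_0(\eta+c1_B)\le\mathcal E_0(\eta'),\qquad\mathcal E_0(\eta)\le\mathcal E_0(\eta'-c1_B). \tag{12}$$
For finite $\mathbb T$, let $\sigma$ be the first time in $\mathbb T$ at which the difference exceeds $c$, or $T$ if there is none. Then $B\in\mathcal F_\sigma$ and $\mathcal E_\sigma(\eta)+c1_B\le\mathcal E_\sigma(\eta')$, which gives (12). The countable case follows from (C).

Now let $\xi_n\to\xi$ a.s. with $\sup_n|\xi_n|\in L^2$. Apply the first inequality in (12) to the pair $(\xi,\sup_{m\ge n}\xi_m)$, and the second to $(\inf_{m\ge n}\xi_m,\xi)$. In each case the events $B$ decrease in $n$, and their intersection has probability zero by (C) and (SM). Therefore
$$\sup_{t\in\mathbb T}|\mathcal E_t(\xi_n)-\mathcal E_t(\xi)|\to0\quad\text{a.s.} \tag{13}$$

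Take $\xi_n=(\xi\wedge n)\vee(-n)$. By (13), the continuous processes $\mathcal E(\xi_n)$ converge uniformly a.s. to a version of $\mathcal E_\cdot(\xi)$. By Lemma 3(c) and (11), this version solves (1).

Finally, let $Y$ solve (1) with $\sup_t|Y_t|\in L^2$. Choose a localizing sequence with each $Y^{\tau_n}$ bounded. Theorem A gives $Y_{t\wedge\tau_n}=\mathcal E_t(Y_{\tau_n})$. By (13), $Y_t=\mathcal E_t(\xi)$. ∎

## 9. Sharpness

Let $B=\{W^1_T>0\}$, so that $0<P(B\mid\mathcal F_t)<1$ for $t<T$. In the first two examples the formula defines $\mathcal E_t$ for $t<T$, and $\mathcal E_T$ is the identity. Recall that a supersolution, for any generator, has no upward jumps.

**Continuity is needed.** Put $\mathcal E_t(\xi)=E[\Phi(\xi)\mid\mathcal F_t]$, where
$$\Phi(\xi)=\tfrac12\xi+\tfrac12\max\Big\{\xi-1,\ \lim_{s\uparrow T}\operatorname{ess\,inf}(\xi\mid\mathcal F_s)\Big\}.$$
The map $\Phi$ is strictly monotone and vanishes at $0$. It commutes with adding $\mathcal F_t$-measurable variables for $t<T$. So (A1)–(A3) and (SM) hold, even on $L^2$. But $\mathcal E_t(1_B)=\frac12P(B\mid\mathcal F_t)$ for $t<T$, and this process jumps upward at $T$ on $B$.

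**Relevance is needed.** Put $\mathcal E_t(\xi)=E[\xi1_B\mid\mathcal F_t]/P(B\mid\mathcal F_t)$. Then (A1)–(A3) and (C) hold. But $\mathcal E_\cdot(1_{B^c})$ jumps upward at $T$ on $B^c$. So (SM) cannot be omitted from Theorem A, nor (R) from Theorem B.

**Translation invariance is needed.** Let $\psi(x)=x+x^+$ and $\mathcal E_t(\xi)=\psi(E[\psi^{-1}(\xi)\mid\mathcal F_t])$. This is a filtration-consistent expectation satisfying (SM) and (C). Let $\tau$ be the exit time of $W^1$ from $(-1,1)$, capped at $T$. Then $\mathcal E_t(\psi(W^1_\tau))=\psi(W^1_{t\wedge\tau})$. By Tanaka's formula, this process has a nonzero singular finite-variation part. It therefore solves no equation of the form (1), even with a generator depending on $y$.

**The form of (Q) is attained.** The entropic expectation $\log E[e^\xi\mid\mathcal F_t]$ has generator $|z|^2/2$, so the exponent $2$ cannot be lowered. Conditional expectation under an equivalent measure with Girsanov kernel $\theta$ has generator $\theta\cdot z$. Here the smallest choice is $h^k=|\theta|^2/(4k)$, so the processes $h^k$ cannot in general be taken bounded.
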